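\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\q}{/\!\!/}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[L\'evy--Prokhorov isometries modulo a group]{A characterisation of L\'evy--Prokhorov isometries modulo a group, and the rigidity of the Gromov--Prokhorov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

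\begin{abstract}
A measure is often of interest only up to a symmetry. If a closed group $G$ of isometries acts on a complete separable metric space $X$, then the L\'evy--Prokhorov distance descends to the measures on $X$ taken modulo $G$. We prove that this quotient, as a bare metric space, determines the group together with its action: every surjective isometry between two such quotients is induced by a homeomorphism which conjugates the actions. This holds for finite measures on arbitrary spaces and for probability measures on unbounded spaces, with no compactness, properness or freeness assumption on the action. For length spaces the conjugacy is an isometry, so the isometry group of the quotient is $N(G)/G$. The trivial group acting on a Banach space gives the theorem of Geh\'er and Titkos. The isometry group of the Urysohn space gives that the Gromov--Prokhorov space of all metric measure spaces has no surjective isometry other than the identity.
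\end{abstract}

\maketitle

\section{Introduction}

The Banach--Stone theorem is the model for many results which say that the isometries of a space built over $X$ come from maps of $X$. For spaces of probability measures, such results were proved by Moln\'ar for the L\'evy distance \cite{Mo}, and they have been studied intensively for Wasserstein distances \cite{Kl,GTV,Le,BSTV}. The survey \cite{Vi} covers several other metrics.

Our point of departure is the work of Geh\'er and Titkos \cite{GT} on the \emph{L\'evy--Prokhorov distance} \cite{Pr}. For finite Borel measures $\mu,\nu$ on a metric space it is given by
\[
\pi(\mu,\nu):=\inf\left\{\eps>0\,\middle|\,\mu(A)\le\nu(A^\eps)+\eps,\ \nu(A)\le\mu(A^\eps)+\eps\ \text{ for all Borel }A\right\},
\]
where $A^\eps$ is the open $\eps$-neighbourhood of $A$. They proved that \emph{if $X$ is a separable real Banach space, then every surjective $\pi$-isometry of the space $\Pb_X$ of Borel probability measures is the push-forward by an affine isometry of $X$}. They closed their paper by asking what happens over other complete separable metric spaces.

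In many applications the measure has no preferred position. One compares distributions up to a shift, shapes up to a rigid motion, and measured trees up to isomorphism. The relevant distance is then
\begin{equation}\label{quot}
\pi_G(\mu,\nu):=\inf_{g\in G}\pi(g\mu,\nu),
\end{equation}
where $G$ is a group of isometries of $X$. The most prominent example is the Gromov--Prokhorov distance on the space $\mathbb{M}$ of all metric measure spaces \cite{GPW}, which up to scaling is Gromov's box distance \cite{Gr,Lo}. It is of the form \eqref{quot} with $X$ the Urysohn space and $G$ its full isometry group. This leads to the following question.
\begin{center}
\emph{What are the surjective isometries with respect to $\pi_G$,\\ and how much do these metric spaces remember about $X$ and $G$?}
\end{center}

Orbit spaces usually remember little. The orbit space of $X$ itself may be a point. Even for orthogonal representations of compact groups, very different actions can have isometric orbit spaces, and lifting their isometries is a delicate problem \cite{GL,Me}. We show that the situation is the opposite for measures: every surjective isometry lifts, and the quotient determines $X$, the topological group $G$, and the action. For finite measures no hypothesis on $X$ is needed. For probability measures we assume that $X$ is unbounded.

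Three cases deserve emphasis. First, $\mathbb{M}$ has no non-trivial isometry. The closest earlier result is the corresponding theorem for the Gromov--Hausdorff space, due to Ivanov and Tuzhilin \cite{IT}, who built on an argument of Lowther. That proof uses the cone structure given by rescaling, which the bounded space $\mathbb{M}$ lacks. Second, we determine the isometries of the probability measures on a Banach space modulo any group of affine isometries. Third, a second countable locally compact group is determined by the metric space of its finite measures modulo translation. This resembles Wendel's theorem on group algebras \cite{We}, except that neither addition nor convolution is given.

The method of \cite{GT} recognises Dirac measures through pairs at distance one, and then studies the distances of a measure from all Dirac measures. If $G$ is transitive, then no two probability measures are at distance one and there is only one Dirac class. We therefore argue differently. The L\'evy--Prokhorov distance uses one number to measure both displaced mass and displacement in space. We separate the two by looking at the intersection of two small balls from far away.

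\section{The setting and the statement of the main result}

Throughout, $X$ and $Y$ are non-empty complete separable metric spaces, both metrics are denoted by $d$, and $B_r(x)$ is an open ball. The group $\Iso(X)$ of surjective isometries carries the topology of pointwise convergence. We write $\M_X$ for the set of finite non-negative Borel measures on $X$. The total mass of $\mu\in\M_X$ is $|\mu|$, its support is $S_\mu$, and its push-forward by a map $g$ is $g\mu$. On both $\M_X$ and $\Pb_X$ the metric $\pi$ is complete, it metrises weak convergence, and the finitely supported measures are dense.

For a subgroup $G\le\Iso(X)$, formula \eqref{quot} defines a pseudometric. Let $[\mu]$ be the class of measures at $\pi_G$-distance zero from $\mu$. The resulting metric spaces of classes are denoted by $\M_X\q G$ and $\Pb_X\q G$. They do not change when $G$ is replaced by its closure, so we consider closed subgroups only.

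\begin{maintheorem}
Let $G\le\Iso(X)$ and $H\le\Iso(Y)$ be closed subgroups. Suppose that either
\begin{itemize}
\item[(M)] $\varphi\colon\M_X\q G\to\M_Y\q H$ is a surjective isometry, or
\item[(P)] $X$ and $Y$ are unbounded and $\varphi\colon\Pb_X\q G\to\Pb_Y\q H$ is a surjective isometry.
\end{itemize}
Then there is a homeomorphism $\psi\colon X\to Y$ such that
\[
\psi G\psi^{-1}=H\qquad\text{and}\qquad\varphi[\mu]=[\psi\mu]\quad\text{for all }\mu.
\]
It is unique up to composition with an element of $H$. It satisfies
\begin{equation}\label{lip}
d(\psi x,\psi x')\le 2\,d(x,x')\qquad\text{whenever } d(x,x')<\tfrac12,
\end{equation}
and so does $\psi^{-1}$. If $X$ and $Y$ are length spaces, then $\psi$ is an isometry.
\end{maintheorem}

Conversely, a surjective isometry which conjugates $G$ to $H$ induces an isometry of the quotients. Hence for a length space $X$ we obtain
\begin{equation}\label{normaliser}
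\Iso(\M_X\q G)\cong N(G)/G,
\end{equation}
where $N(G)$ is the normaliser of $G$ in $\Iso(X)$. The same holds for $\Pb_X\q G$ if $X$ is unbounded.

Recall that $\mathbb{M}$ consists of the isomorphism classes of complete separable metric spaces with a fully supported Borel probability measure. The distance $d_{\mathrm{GP}}$ of two such spaces is the infimum of the L\'evy--Prokhorov distances of their measures over all isometric embeddings into a common metric space.

\begin{corollary}\label{cor:GP}
The identity is the only surjective isometry of $(\mathbb{M},d_{\mathrm{GP}})$. The same is true for Gromov's box distance $\square_1$.
\end{corollary}

\begin{corollary}\label{cor:Banach}
Let $X,Y$ be separable real Banach spaces, and let $G\le\Iso(X)$, $H\le\Iso(Y)$ be closed. The surjective isometries $\Pb_X\q G\to\Pb_Y\q H$ are exactly the maps induced by surjective affine isometries which conjugate $G$ to $H$. If $G$ and $H$ are the translation groups, they correspond bijectively to the surjective linear isometries $X\to Y$.
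\end{corollary}

\begin{corollary}\label{cor:groups}
Let $\Gamma,\Lambda$ be separable topological groups with complete left-invariant compatible metrics, acting on themselves by left translations. Every surjective isometry $\M_\Gamma\q\Gamma\to\M_\Lambda\q\Lambda$ is induced by a unique isomorphism of topological groups. If the metrics are unbounded, the same holds for probability measures.
\end{corollary}

The Main Theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:rem} we derive the corollaries, and we show that the constant in \eqref{lip} is optimal and that unboundedness cannot simply be deleted from (P).

\section{Proof}\label{sec:proof}

There are four major steps. We first show that $\varphi$ preserves the amount of mass which two measures have in common modulo the group. Next we deduce that it preserves the number and the weights of the atoms of a finitely supported measure. Then we show that it acts on the positions of the atoms independently of their weights. Finally we assemble $\psi$ from finite configurations.

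The two cases are treated together: $\E$ stands for $\M$ in case (M) and for $\Pb$ in case (P). Every notion introduced for $(X,G)$ is also used for $(Y,H)$.

\subsection{First major step: the common mass of two measures}

Let $R\subseteq X\times X$ be a Borel set. An \emph{$R$-matching} between $\mu,\nu\in\M_X$ is a finite measure $\gamma$ concentrated on $R$ whose marginals satisfy $\gamma_1\le\mu$ and $\gamma_2\le\nu$. We use the open, symmetric, $G$-invariant relations
\[
D_r:=\{(x,y)\mid d(x,y)<r\},\qquad R_r:=\{(x,y)\mid B_r(x)\cap B_r(y)\ne\emptyset\}.
\]
Let $m_r(\mu,\nu)$ be the supremum of $|\gamma|$ over all $g\in G$ and all $D_r$-matchings $\gamma$ between $g\mu$ and $\nu$. Define $n_r(\mu,\nu)$ in the same way with $R_r$. Then $m_r\le n_r\le m_{2r}$. Both quantities are symmetric and monotone in the measures, they are at most $\min\{|\mu|,|\nu|\}$, and they do not change if either measure is moved by an element of $G$. The \emph{overlap} of $\mu$ and $\nu$ is
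\[
\ov(\mu,\nu):=\inf_{r>0}m_r(\mu,\nu)=\lim_{r\to0+}n_r(\mu,\nu).
\]

We shall use Strassen's theorem (\cite{St}, \cite[Theorem 11.6.2]{Du}): if $|\mu|=|\nu|$ and $\mu(A)\le\nu(A^s)+t$ for all Borel sets $A$, then some measure with marginals $\mu,\nu$ gives mass at most $t$ to $\{d>s\}$.

\begin{lemma}\label{basic}
For $\mu,\mu',\nu,\xi\in\M_X$ and $r,s>0$ we have
\begin{gather}
\pi_G(\mu,\nu)<r\iff m_r(\mu,\nu)>\max\{|\mu|,|\nu|\}-r,\label{strassen}\\
m_r(\mu+\mu',\nu)\le m_r(\mu,\nu)+m_r(\mu',\nu),\quad\text{and likewise for }n_r,\label{subadd}\\
m_{r+s}(\mu,\nu)\ge m_r(\mu,\xi)+m_s(\xi,\nu)-|\xi|,\label{glue}\\
n_r(\mu,\nu)\ge m_r(\mu,\xi)+m_r(\xi,\nu)-|\xi|.\label{glue2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{strassen} for trivial $G$, and we may assume $|\mu|\ge|\nu|$. A $D_r$-matching of mass greater than $|\mu|-r$ restricts, for some $r'<r$, to a $D_{r'}$-matching of mass greater than $|\mu|-r'$. This gives $\pi(\mu,\nu)\le r'$. Conversely, let $\pi(\mu,\nu)<r'<r$. Truncate $d$ at $2r$, add a new point at distance $2r$ from all others, and give $\nu$ the extra mass $|\mu|-|\nu|$ there. Apply Strassen's theorem with $s=t=r'$ and restrict the resulting measure to $D_r$.

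For \eqref{subadd}, split a matching by means of the densities of $\mu$ and $\mu'$ with respect to $\mu+\mu'$.

Finally, take matchings $\gamma$ between $g\mu$ and $\xi$, and $\gamma'$ between $\xi$ and $g'\nu$. The measure $\gamma_2\wedge\gamma_1'$ has mass at least $|\gamma|+|\gamma'|-|\xi|$. Reduce both matchings so that they use exactly this part of $\xi$, and glue them along it by disintegration. The outer two coordinates give the matchings required in \eqref{glue} and \eqref{glue2}.
\end{proof}

By \eqref{strassen} and \eqref{glue},
\begin{equation}\label{semi}
\pi_G(\nu,\nu')<r\quad\Longrightarrow\quad m_{2r}(\mu,\nu)\ge\ov(\mu,\nu')-r.
\end{equation}
In particular, the overlap depends only on the classes of the two measures.

If $X$ is unbounded, let $\omega_N$ be the uniform probability measure on $N$ points whose mutual distances exceed $N$. Then
\begin{equation}\label{dust}
\lim_{N\to\infty}m_r(\mu,\omega_N)=0\qquad(\forall\;\mu\in\M_X,\ r>0).
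\end{equation}
Indeed, if $B$ is a ball of radius $\rho$ and $N>2(\rho+r)$, then for each $g\in G$ at most one atom of $\omega_N$ lies within distance $r$ of $gB$. Hence $m_r(\mu,\omega_N)\le\mu(X\setminus B)+1/N$.

\begin{lemma}\label{mass}
The map $\varphi$ preserves total mass.
\end{lemma}

\begin{proof}
Only case (M) needs an argument, which follows the characterisation of the one-point space in \cite{IT}. We have $\pi_G(0,\mu)=|\mu|$. The inequality
\[
\pi_G(\alpha,\beta)\le\max\{\pi_G(\mu,\alpha),\pi_G(\mu,\beta)\}
\]
holds for all $\alpha,\beta$ if $\mu=0$. If $\mu\ne0$, it fails for $\alpha=0$, $\beta=2\mu$. Thus $\varphi[0]=[0]$, and the claim follows.
\end{proof}

For a non-empty set $\Ls\subseteq\E_X\q G$ put
\[
\ell(\Ls):=\begin{cases}\dist([0],\Ls)&\text{in case (M)},\\[2pt] \sup_{\eta\in\Pb_X}\dist([\eta],\Ls)&\text{in case (P)},\end{cases}
\]
and let $\ell(\emptyset):=\infty$. Clearly $\ell(\varphi(\Ls))=\ell(\Ls)$. The next lemma is the key observation. It shows that the metric detects changes of the matched mass while the spatial scale $\sigma$ stays fixed.

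\begin{lemma}\label{window}
Let $\mu,\nu\in\E_X$, $0<\sigma<\frac12$ and $b>0$ satisfy
\begin{equation}\label{win}
\max\{|\mu|,|\nu|\}-2\sigma<b<\min\{|\mu|,|\nu|\}-\sigma.
\end{equation}
Let $\Ls$ be the intersection of the open balls of radius $\sigma$ around $[\mu]$ and $[\nu]$ in $\E_X\q G$. Then
\[
n_\sigma(\mu,\nu)>b\iff\ell(\Ls)<L:=|\mu|+|\nu|-2\sigma-b.
\]
Consequently, under \eqref{win} the inequality $n_\sigma(\mu,\nu)>b$ depends only on the classes of $\mu$ and $\nu$, and it is preserved by $\varphi$ and $\varphi^{-1}$.
\end{lemma}

\begin{proof}
Note that $0<L<\min\{|\mu|,|\nu|\}$.

Suppose that $n_\sigma(\mu,\nu)>b$. After moving $\mu$ by an element of $G$, there is an $R_\sigma$-matching $\gamma$ between $\mu$ and $\nu$ whose mass $b'$ satisfies $b<b'<\min\{|\mu|,|\nu|\}-\sigma$. For $(x,y)\in R_\sigma$ let $z(x,y)$ be the first term of a fixed dense sequence which lies in $B_\sigma(x)\cap B_\sigma(y)$. This is a Borel map. Choose $0<\sigma'<\sigma$ with $2\sigma'+b'>2\sigma+b$, and measures
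\[
\mu'\le\mu-\gamma_1,\quad|\mu'|=|\mu|-\sigma'-b',\qquad\nu'\le\nu-\gamma_2,\quad|\nu'|=|\nu|-\sigma'-b'.
\]
The measure $\alpha:=z\gamma+\mu'+\nu'$ satisfies
\[
|\alpha|<L,\qquad m_\sigma(\mu,\alpha)\ge|\mu|-\sigma',\qquad m_\sigma(\nu,\alpha)\ge|\nu|-\sigma'.
\]
In case (M), \eqref{strassen} gives $[\alpha]\in\Ls$. In case (P) it shows that for every $\eta\in\Pb_X$ the class of $\alpha+(1-|\alpha|)\eta$ belongs to $\Ls$ and is at distance at most $|\alpha|$ from $[\eta]$. In both cases $\ell(\Ls)\le|\alpha|<L$.

Conversely, suppose that $\ell(\Ls)<L'<L$. In case (M) there is $[\xi]\in\Ls$ with $|\xi|<L$. Then \eqref{strassen} and \eqref{glue2} give
\[
n_\sigma(\mu,\nu)>|\mu|+|\nu|-2\sigma-L=b.
\]
In case (P), for every $N$ there is $[\xi]\in\Ls$ with $\pi_G(\xi,\omega_N)<L'<1$. By \eqref{strassen} we can write $\xi=\xi'+\xi''$, where $|\xi'|<L'$ and $m_1(\xi'',\omega_N)=|\xi''|$. From \eqref{glue} we get $m_\sigma(\mu,\xi'')\le m_2(\mu,\omega_N)$, so \eqref{subadd} yields
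\[
m_\sigma(\mu,\xi')>1-\sigma-m_2(\mu,\omega_N).
\]
The same holds for $\nu$. Applying \eqref{glue2} with $\xi'$, we obtain
\[
n_\sigma(\mu,\nu)>2-2\sigma-L'-m_2(\mu,\omega_N)-m_2(\nu,\omega_N).
\]
By \eqref{dust} the right-hand side exceeds $b$ for large $N$.
\end{proof}

Lemma \ref{window} concerns only measures which can be matched almost completely. We remove this restriction by moving along a segment in small steps.

\begin{proposition}\label{overlap}
For all $\mu,\nu\in\E_X$ we have $\ov(\varphi[\mu],\varphi[\nu])=\ov(\mu,\nu)$.
\end{proposition}

\begin{proof}
\emph{Part 1.} We prove that
\begin{equation}\label{wedge}
\ov(\varphi[\mu],\varphi[\nu])\ge c:=|\mu\wedge\nu|.
\end{equation}
We may assume that $c>0$ and $|\mu|\le|\nu|$. Fix $0<\sigma<\frac12\min\{c,1\}$, and choose a positive integer $k$ with $(|\nu|-c)/k<\sigma/2$. For $0\le j\le k$ put
\[
\mu_j:=\mu+\tfrac jk(\nu-\mu),\qquad\eps:=\frac{|\mu|-c}{k},\qquad b_j:=|\mu|-\tfrac32\sigma-j\eps>0,
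\]
and choose $\beta_j\in\varphi[\mu_j]$. The masses $|\beta_j|=|\mu_j|$ are non-decreasing, and
\begin{equation}\label{step}
|(\mu_j-\mu_{j+1})^+|=\eps,\qquad|\mu_{j+1}|-|\mu_j|+\eps<\sigma/2.
\end{equation}
We show by induction that $n_\sigma(\beta_j,\beta_0)>b_j$. This is clear for $j=0$.

Assume it for some $j<k$. Take $h\in H$ and an $R_\sigma$-matching $\gamma$ between $\beta_j$ and $h\beta_0$ with $b_j<|\gamma|<b_j+\sigma$. Set $b:=|\beta_j|-\frac32\sigma\ge b_j$. We have $b-b_j<|\beta_j|-|\gamma|$ and $|\gamma|<b_j+\frac32\sigma\le|\beta_0|$. Hence there are measures $\zeta$ and $\eta_0$ with
\[
\zeta\le\beta_j-\gamma_1,\quad|\zeta|=b-b_j,\qquad\gamma_2\le\eta_0\le h\beta_0,\quad|\eta_0|=b_j+\tfrac32\sigma.
\]
The measure $\eta:=\eta_0+\zeta$ has mass $|\beta_j|$, so it belongs to $\E_Y$. Using $\gamma$ and matching $\zeta$ with itself, we see that $n_\sigma(\beta_j,\eta)>b$.

Let $\vartheta\in\varphi^{-1}[\eta]$. Lemma \ref{window} gives $n_\sigma(\mu_j,\vartheta)>b$. By \eqref{subadd} and \eqref{step} it follows that $n_\sigma(\mu_{j+1},\vartheta)>b-\eps$. Again by \eqref{step}, the number $b-\eps\ge b_{j+1}>0$ satisfies \eqref{win} for the pair $\mu_{j+1},\vartheta$. A second application of Lemma \ref{window} therefore gives $n_\sigma(\beta_{j+1},\eta)>b-\eps$. Since $\eta\le h\beta_0+\zeta$, we conclude that
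\[
n_\sigma(\beta_{j+1},\beta_0)>b-\eps-|\zeta|=b_{j+1}.
\]
This completes the induction. Thus $n_\sigma(\beta_k,\beta_0)>c-\frac32\sigma$. The representatives of $\varphi[\mu]$ and $\varphi[\nu]$ can be kept fixed as $\sigma\to0$, and \eqref{wedge} follows.

\emph{Part 2.} Let $0<t<\ov(\mu,\nu)$ and $r>0$. Take a $D_r$-matching $\gamma$ between some $g\mu$ and $\nu$ with $|\gamma|>t$, and put $\nu':=\nu-\gamma_2+\gamma_1\in\E_X$. Then $|g\mu\wedge\nu'|>t$ and $\pi_G(\nu,\nu')<r$. By \eqref{wedge} we have $\ov(\varphi[\mu],\varphi[\nu'])>t$. Hence \eqref{semi} shows that $m_{2r}\ge t-r$ for any representatives of $\varphi[\mu]$ and $\varphi[\nu]$. Letting $r\to0$ and then $t\to\ov(\mu,\nu)$, we see that $\varphi$ does not decrease overlaps. The same applies to $\varphi^{-1}$.
\end{proof}

\subsection{Second major step: counting and weighing the atoms}

The parts of a given mass of a measure with $k$ atoms form a family of dimension at most $k-1$. We express this in terms of overlaps. For $\mu\in\E_X$ and $0<\eps<b$, let $K(\mu,b,\eps)$ be the supremum of the sizes of finite families $(\nu_j)$ in $\E_X$ with
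\begin{equation}\label{family}
\ov(\mu,\nu_j)\ge b\quad\text{for all }j,\qquad\ov(\nu_i,\nu_j)<b-\eps\quad\text{for }i\ne j.
\end{equation}

\begin{proposition}\label{count}
Let $k\ge1$ and $\mu\in\E_X$. Then $\#S_\mu\le k$ if and only if for every $b>0$ we have $K(\mu,b,\eps)=O(\eps^{1-k})$ as $\eps\to0$.
\end{proposition}

\begin{proof}
For the direct implication we may assume that $S_\mu$ consists of exactly $k$ points $x_1,\dots,x_k$. Let $\Sigma$ be the simplex of vectors $a\in[0,\infty)^k$ with sum $b$, and put $\alpha_a:=\sum a_i\delta_{x_i}$. Suppose that $\ov(\mu,\nu)\ge b$. For every $n$ there is $a^n\in\Sigma$ with $m_{1/n}(\alpha_{a^n},\nu)\ge b-1/n$. By \eqref{subadd}, any limit point $a$ of these vectors satisfies $\ov(\alpha_a,\nu)=b$.

Let $a'$ be obtained from $\nu'$ in the same way, and put $\xi:=\alpha_a\wedge\alpha_{a'}$. By \eqref{subadd} we have $\ov(\xi,\nu)=\ov(\xi,\nu')=|\xi|$. Hence \eqref{glue} gives
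\[
\ov(\nu,\nu')\ge|\xi|=b-\tfrac12\|a-a'\|_1.
\]
A family as in \eqref{family} therefore yields a $2\eps$-separated subset of the $(k-1)$-dimensional simplex $\Sigma$, and the bound follows.

Now suppose that $S_\mu$ contains distinct points $x_0,\dots,x_k$. Choose $\rho>0$ so that their mutual distances exceed $6\rho$. Let $\mu_i$ be the normalised restriction of $\mu$ to $B_\rho(x_i)$, and let $b:=\min_i\mu(B_\rho(x_i))$. Consider the $k$-dimensional simplex
\[
\Sigma':=\Big\{a\ \Big|\ a_0\ge\dots\ge a_k\ge0,\ \sum a_i=b\Big\},
\]
and for $a\in\Sigma'$ put $\alpha_a:=\sum a_i\mu_i\le\mu$. For each $g\in G$ the pairs $(i,j)$ with $d(gx_i,x_j)<3\rho$ form the graph of a partial injection. Therefore
\[
m_\rho(\alpha_a,\alpha_{a'})\le\max_f\sum_i\min\{a_i,a'_{f(i)}\}=b-\tfrac12\|a-a'\|_1,
\]
where $f$ runs over all permutations. The identity attains the maximum because both vectors are non-increasing: indeed, the sum equals $\int_0^\infty\#\{i\mid a_i>s,\ a'_{f(i)}>s\}\,ds$.

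There is a constant $C>0$ such that, for small $\eps$, the set $\Sigma'$ contains at least $C\eps^{-k}$ vectors with mutual distances at least $4\eps$. Let $\alpha_1,\alpha_2,\dots$ be the associated measures. In case (M) they satisfy \eqref{family}. In case (P) put $\nu_j:=\alpha_j+(1-b)\omega_{N_j}$. By \eqref{dust} we can choose the $N_j$ successively so that
\[
m_\rho(\mu,\omega_{N_j})<\eps/2,\qquad m_\rho(\nu_i,\omega_{N_j})<\eps/2\quad(i<j).
\]
Then $\ov(\mu,\nu_j)\ge b$, and for $i<j$ we get
\[
m_\rho(\nu_i,\nu_j)\le m_\rho(\alpha_i,\alpha_j)+m_\rho(\omega_{N_i},\mu)+m_\rho(\nu_i,\omega_{N_j})<b-\eps.
\]
In both cases $K(\mu,b,\eps)\ge C\eps^{-k}$.
\end{proof}

For tuples $\bx,\bx'\in X^n$ write $\bx\sim\bx'$ if $\inf_{g\in G}\max_id(gx_i,x_i')=0$. This is an equivalence relation, and we call its classes \emph{types}. A tuple is \emph{injective} if its entries are distinct. For $p\in[0,\infty)^n$ we put $p\cdot\bx:=\sum p_i\delta_{x_i}$. The class $[p\cdot\bx]$ depends only on $p$ and the type of $\bx$.

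If $\bx\in X^n$ and $\bx'\in X^l$ are injective, then
\begin{equation}\label{formula}
\ov(p\cdot\bx,q\cdot\bx')=\max_f\sum_{i\in I}\min\{p_i,q_{f(i)}\},
\end{equation}
where $f$ runs over the injections from subsets $I\subseteq\{1,\dots,n\}$ into $\{1,\dots,l\}$ with $(x_i)_{i\in I}\sim(x'_{f(i)})_{i\in I}$. To see this, note that for small $r$ and any $g$ the pairs with $d(gx_i,x'_j)<r$ form the graph of a partial injection. There are finitely many partial injections, and those which violate the type condition no longer occur once $r$ is small enough. This proves one inequality, and the other is immediate.

In particular, if $p,q$ have positive entries and $[p\cdot\bx]=[q\cdot\bx']$, then some $f$ as in \eqref{formula} is a weight-preserving bijection.

\begin{corollary}\label{weights}
If $\mu\in\E_X$ is finitely supported, then so is every measure in $\varphi[\mu]$, and the two have the same weights, counted with multiplicity.
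\end{corollary}

\begin{proof}
By Lemma \ref{mass} and Propositions \ref{overlap} and \ref{count}, $\varphi$ preserves the size of finite supports. By \eqref{formula}, the sum of the $k$ largest weights of $\mu$ is the maximum of $\ov(\mu,\nu)$ over all $\nu\in\E_X$ with $\#S_\nu\le k$. These numbers are preserved as well.
\end{proof}

\subsection{Third major step: separating positions from weights}

Call $p\in[0,\infty)^n$ \emph{admissible} if we are in case (M), or if we are in case (P) and $\sum p_i=1$. We say that $\bx\in X^n$ and $\by\in Y^n$ \emph{correspond} if
\[
\varphi[p\cdot\bx]=[p\cdot\by]\qquad\text{for every admissible }p.
\]

\begin{proposition}\label{corr}
\leavevmode
\begin{itemize}
\item[(i)] The set of corresponding pairs is closed in $X^n\times Y^n$ and invariant under $G\times H$. Correspondence is preserved if coordinates are omitted, permuted or repeated in both tuples simultaneously.
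\item[(ii)] Two tuples which correspond to the same tuple have the same type.
\item[(iii)] Every tuple in $X$ corresponds to a tuple in $Y$, and conversely.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is immediate from the definition. For (ii), use the probability vector $p$ proportional to $(2^i)_{i=1}^n$. The weight of an atom of $p\cdot\bx$ then determines the set of indices which it carries. By the remark after \eqref{formula}, $[p\cdot\bx]=[p\cdot\bx']$ implies $\bx\sim\bx'$, and the same holds in $Y$.

In (iii) it is enough to consider injective tuples. Call an admissible vector \emph{generic} if its entries are positive and distinct. For generic $p$, Corollary \ref{weights} and the remark after \eqref{formula} show that
\[
\varphi[p\cdot\bx]=[p\cdot\Psi_p\bx]
\]
defines a bijection $\Psi_p$ from the types of injective $n$-tuples in $X$ to those in $Y$. In the rest of the proof we identify tuples with their types. We claim that $\Psi_p$ does not depend on $p$. Since the generic vectors are dense among the admissible ones, this implies (iii).

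Let $w$ be an admissible vector with positive entries. For an injection $f\colon I\to\{1,\dots,n\}$ we have $\sum_{i\in I}\min\{w_i,w_{f(i)}\}<\sum_{i=1}^n w_i$, unless $f$ is a permutation which fixes $w$. On the other hand, for generic $p,q$ Proposition \ref{overlap} gives
\[
\ov(p\cdot\Psi_p\bx,\,q\cdot\Psi_q\bx)=\ov(p\cdot\bx,\,q\cdot\bx)\ge\sum_{i=1}^n\min\{p_i,q_i\}.
\]
Thus \eqref{formula} implies the following for all generic $p,q$ sufficiently close to $w$:
\begin{equation}\label{local}
\Psi_q\bx\text{ is obtained from }\Psi_p\bx\text{ by a permutation which fixes }w.
\end{equation}
The same statement holds for the inverse maps. Taking $w$ generic, we see that $\Psi_p$ is locally constant in $p$. Hence it is constant on each chamber, that is, on each of the convex sets of generic vectors whose entries are in a prescribed order.

It remains to compare adjacent chambers. Let $w$ have exactly one pair of equal entries, and let $s$ be the transposition of these two coordinates. Take a generic $p$ close to $w$, and put $q:=sp$. As $q\cdot\bx=p\cdot s\bx$, we have $\Psi_q=s\Psi_ps$. Let $\by:=\Psi_p\bx$. By \eqref{local}, $\Psi_q\bx$ equals $\by$ or $s\by$. In the second case $\Psi_p(s\bx)=\by$, so $s\bx=\bx$. Then \eqref{local} for the inverse maps gives
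\[
\Psi_q^{-1}\by\in\{\bx,s\bx\}=\{\bx\}.
\]
So $\Psi_q\bx=\by$ in either case. Any two chambers are joined by a chain of adjacent ones, which proves the claim.
\end{proof}

\subsection{Final major step: the construction of the conjugacy}

We now use the Baire category form of the back-and-forth argument which proves the uniqueness of Fra\"iss\'e limits. See \cite{BY} for that argument in the setting of metric structures.

\begin{proof}[Proof of the Main Theorem]
Let $\Omega\subseteq X^{\mathbb N}\times Y^{\mathbb N}$ consist of the pairs of sequences all of whose initial segments correspond. By Proposition \ref{corr} it is closed and contains a pair of constant sequences. Hence it is a non-empty Polish space.

Let $U\subseteq X$ be non-empty and open. The set of elements of $\Omega$ with $x_i\in U$ for some $i$ is open. To see that it is dense, fix an element of $\Omega$, an integer $n$ and a point $u\in U$. The tuple $(x_1,\dots,x_n,u)$ corresponds to some $(y_1',\dots,y_n',v)$. By Proposition \ref{corr}, $(y_1',\dots,y_n')\sim(y_1,\dots,y_n)$. After applying an element of $H$, the former tuple is as close to the latter as we wish. Repeating $u$ and $v$ indefinitely gives the required element of $\Omega$.

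The same argument applies to open subsets of $Y$. By Baire's theorem, $\Omega$ contains a pair for which $(x_i)$ is dense in $X$ and $(y_i)$ is dense in $Y$. We fix such a pair.

Next suppose that $(x,x')$ corresponds to $(y,y')$. We claim that
\begin{equation}\label{radius}
x,x'\in B_r(z)\text{ for some }z\in X\text{ and }r\le\tfrac12\quad\Longrightarrow\quad d(y,y')<2r.
\end{equation}
Indeed, $\pi_G(\delta_z,\frac12\delta_x+\frac12\delta_{x'})<r$, and $\varphi[\delta_z]=[\delta_v]$ for some $v\in Y$. By \eqref{strassen} we get $m_r(\delta_v,\frac12\delta_y+\frac12\delta_{y'})>\frac12$. So both $y$ and $y'$ lie in $B_r(hv)$ for some $h\in H$.

Taking $z=x$ in \eqref{radius}, we see that $x_i\mapsto y_i$ is well defined and satisfies \eqref{lip}. By symmetry, so does its inverse. Since $X$ and $Y$ are complete, this map extends to a homeomorphism $\psi\colon X\to Y$, and \eqref{lip} holds for $\psi$ and $\psi^{-1}$. By Proposition \ref{corr}(i), every tuple $\bx$ corresponds to $\psi\bx$. Thus $\varphi[\mu]=[\psi\mu]$ for finitely supported $\mu$, and by continuity for all $\mu\in\E_X$.

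Let $\psi'$ be any homeomorphism which induces $\varphi$. Proposition \ref{corr}(ii) gives $\psi'\bx\sim\psi\bx$ for every tuple $\bx$. Hence the bijection $\psi'\psi^{-1}$ is a pointwise limit of elements of $H$. It is therefore a surjective isometry, and it belongs to $H$ because $H$ is closed. This proves uniqueness. Applied to $\psi'=\psi g$ with $g\in G$, it also gives $\psi G\psi^{-1}\subseteq H$. The reverse inclusion follows by symmetry.

Finally, let $X$ and $Y$ be length spaces. If $d(x,x')<1$, then \eqref{radius} applies to every $r\in(\frac12d(x,x'),\frac12]$, with an approximate midpoint as $z$. Hence $d(\psi x,\psi x')\le d(x,x')$. Subdividing almost shortest paths extends this inequality to all pairs of points. The same holds for $\psi^{-1}$, so $\psi$ is an isometry.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

We first derive the three special cases. The description of metric measure spaces by measures on the Urysohn space goes back to Gromov and Vershik \cite{Gr,Ve}.

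\begin{proof}[Proof of Corollary \ref{cor:GP}]
The Urysohn space $\mathbb U$ is a complete, separable, unbounded geodesic space. It contains an isometric copy of every separable metric space, and every isometry between finite subsets of $\mathbb U$ extends to an element of $G:=\Iso(\mathbb U)$. Hence $\mu\mapsto\widehat\mu:=(S_\mu,d,\mu)$ maps $\Pb_{\mathbb U}$ onto $\mathbb M$, and $d_{\mathrm{GP}}(\widehat\mu,\widehat\nu)\le\pi_G(\mu,\nu)$.

Let $\mu,\nu$ be finitely supported. A common embedding of $\widehat\mu$ and $\widehat\nu$ may be taken into a finite space, and hence into $\mathbb U$. There the two measures become $g\mu$ and $g'\nu$ for some $g,g'\in G$. So the inequality is an equality for finitely supported measures, and by density for all measures.

Thus $\mathbb M$ is isometric to $\Pb_{\mathbb U}\q G$. By the Main Theorem its isometry group is $N(G)/G$, which is trivial. By L\"ohr's theorem \cite{Lo}, the box distance $\square_1$ of two spaces equals their Gromov--Prokhorov distance after both metrics have been doubled. So $(\mathbb M,\square_1)$ is isometric to $(\mathbb M,d_{\mathrm{GP}})$.
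\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Banach}]
The quotient is a single point for the zero space. For any other Banach space it is not, by \eqref{dust}. So we may assume that both spaces are non-zero, and hence are unbounded length spaces. The isometry $\psi$ is affine by the Mazur--Ulam theorem. Every surjective affine isometry conjugates the translation groups, and it differs by a translation from exactly one linear isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The left translations $L_g$ form a closed subgroup of the isometry group. Exactly one of the homeomorphisms $\psi$ given by the Main Theorem maps the identity element to the identity element. For this $\psi$, the left translation $\psi L_g\psi^{-1}$ must be $L_{\psi(g)}$. In other words, $\psi(gx)=\psi(g)\psi(x)$.
\end{proof}

For example, a countably infinite group $\Gamma$ has an unbounded integer-valued left-invariant metric. For such a metric, $\pi$ is the total variation distance on $\Pb_\Gamma$. So the space of probability distributions on $\Gamma$ modulo translation has isometry group $\operatorname{Aut}(\Gamma)$.

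As in \cite{GT}, the results pass to dense subsets. The quotients are complete, because a sequence of classes with summable consecutive distances lifts to a Cauchy sequence of measures. Hence a surjective isometry between dense subsets extends to the whole quotients. For instance, the finite metric measure spaces, and also the compact ones, admit no surjective $d_{\mathrm{GP}}$-isometry other than the identity.

The next two examples show the limits of the Main Theorem.

\begin{example}
Outside length spaces $\psi$ need not be an isometry even at small distances, and the constant in \eqref{lip} is optimal. Let $G=\{0,a,b,c\}$ be the Klein four-group acting on itself. Let $d$ be the invariant metric for which $a,b,c$ are at distances $\frac18,\frac18,\frac14$ from $0$. Let $d'$ be the one for which these distances are $\frac18,\frac14,\frac18$. Since $\{0,a,c\}=a+\{0,a,b\}$, each $d'$-ball around $0$ is a translate of the $d$-ball of the same radius. Therefore the numbers $m_r$ are the same for both metrics, and by \eqref{strassen} so is $\pi_G$. The identity map of the quotient is induced only by translations, and these double some distances.
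\end{example}

\begin{example}
Let $X$ consist of two points at distance one, and let $G=\Iso(X)$. Then $\Pb_X\q G$ is isometric to $[0,\frac12]$. The reflection of this interval exchanges the Dirac class and the uniform measure, so it is not induced by a map of $X$.
\end{example}

Thus some hypothesis is needed in case (P). Our proof uses unboundedness only through \eqref{dust}, and it does not cover probability measures on compact spaces. We do not know whether the two-point space is the only exception.

\end{document}
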